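# A direct proof of the vanishing criterion for the Sah–Arnoux–Fathi invariant of a pseudo-Anosov map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do and Schmidt proved that an orientable pseudo-Anosov map has vanishing Sah–Arnoux–Fathi invariant if and only if the minimal polynomial of its dilatation is not reciprocal. We prove this directly from the definition of the invariant. The argument consists of one application of Fubini's theorem, one comparison of $L^2$ norms, and the division of a polynomial by a linear factor.

## 1. Introduction

Suppose an interval exchange $T$ translates intervals of lengths $\ell_j$ by amounts $t_j$. Its Sah–Arnoux–Fathi invariant is
$$\operatorname{SAF}(T)=\sum_j \ell_j\wedge t_j\ \in\ \mathbb R\wedge_{\mathbb Q}\mathbb R .$$
An orientable pseudo-Anosov map has *vanishing SAF invariant* if $\operatorname{SAF}(T)=0$, where $T$ is the first return map of its stable flow to a full transversal. A polynomial $p$ of degree $d$ is *reciprocal* if $t^dp(1/t)=p(t)$.

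**Theorem** (Do–Schmidt [DS, Theorem 1]). *Let $\phi$ be an orientable pseudo-Anosov map of a closed surface, with dilatation $\lambda$. Then $\phi$ has vanishing SAF invariant if and only if the minimal polynomial of $\lambda$ is not reciprocal.*

### Previous proofs

I know of two earlier approaches.

1. **Through the periodic direction field.** Calta and Smillie [CSm] developed a structure theory for the $J$-invariant of Kenyon and Smillie [KS]. They proved that on a suitably normalized translation surface with an affine pseudo-Anosov map, the directions of zero SAF invariant are exactly those with slope in $\mathbb Q(\lambda+\lambda^{-1})\cup\{\infty\}$. It follows that the invariant of $\phi$ vanishes if and only if $\mathbb Q(\lambda)=\mathbb Q(\lambda+\lambda^{-1})$ (Calta–Schmidt [CSc, Lemma 2]). Do and Schmidt convert this condition into non-reciprocity by Galois theory. Strenner [S, Lemma 2.2] shortens that last step, but the main work remains in the Calta–Smillie theorem.

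2. **Through renormalization.** Poggiaspalla, Lowenstein and Vivaldi [PLV, §§2.4, 3.1, 3.2] had already obtained the corresponding dichotomy for uniquely ergodic self-similar interval exchanges. They represent the invariant by a drift vector, code the exchange by a primitive substitution, and apply the Perron–Frobenius theorem. To deduce the Theorem this way, one also passes to a power $\phi^n$ fixing a separatrix, constructs a self-similar section, and compares reciprocity of $\lambda^n$ with reciprocity of $\lambda$.

### What is new

The contribution is a short, complete proof of both implications, which works with $\phi$ itself and an arbitrary full transversal segment. Beyond elementary surface topology and calculus, it quotes one classical fact: *every real degree-one cohomology class on a compact Riemann surface is represented by a harmonic form*, that is, a smooth 1-form $\eta$ with $d\eta=d{*\eta}=0$ [FK].

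The proof does not use the $J$-invariant, trace or holonomy fields, or Galois theory, on which the first approach rests. Nor does it use renormalization, unique ergodicity or Perron–Frobenius theory, on which the second rests.

The two lemmas below are known in substance, and I prove both in full.

- Lemma 1 is a form of the isotropy criterion that [CSm, §2] attributes to Levitt; see also [A]. The numbers $\langle u,w_i\rangle$ in it play the role of the drift vector of [PLV].
- Lemma 2 is a weak form of the simplicity of the extreme eigenvalues of $\phi^*$ [M, Theorem 5.3]. Simplicity of an extreme eigenvalue is also the key point in [PLV]. The weak form suffices here, and it follows from the equality case of the standard distortion bound for the Hodge norm (compare [F, §2]).

## 2. Notation

We use the usual description of an orientable pseudo-Anosov map [DS, §2.1]. The closed connected surface $X$ has a complex structure and a holomorphic 1-form $\omega=dx+i\,dy$ with finite zero set $Z$. The orientation-preserving homeomorphism $\phi$ permutes $Z$ and is affine on $X\setminus Z$, with
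$$\phi^*dx=\mu\,dx,\qquad \phi^*dy=\nu\,dy,\qquad \mu=\pm\lambda,\qquad \nu=1/\mu .$$
The stable flow is the vertical flow.

On $H^1(X;\mathbb R)$ put
$$A=\phi^*,\qquad u=[dx],\qquad v=[dy],\qquad \langle a,b\rangle=\int_X a\wedge b .$$
The map $A$ and the skew-symmetric pairing are defined over $\mathbb Q$. We have $Au=\mu u$ and $\langle u,v\rangle=\operatorname{Area}(X)>0$. In particular $u\ne0$, so $\mu$ is algebraic.

Choose a basis $r_1,\dots,r_m$ of the $\mathbb Q$-vector space spanned by the periods of $u$. Expanding each period in this basis gives
$$u=r_1w_1+\dots+r_mw_m,\qquad 0\neq w_i\in H^1(X;\mathbb Q). \tag{1}$$

Let $I$ be an embedded horizontal segment that is a full transversal to the vertical flow, and let $T$ be the first return map. Up to a set of area zero, $X$ is the disjoint union of finitely many rectangles $R_j$. Here $R_j$ is swept out by an open subinterval $I_j\subset I$ of length $\ell_j$, which flows upward until it returns to $I$, translated by $t_j$. Subdividing intervals does not change $\operatorname{SAF}(T)$, so we may compute it with these $\ell_j$ and $t_j$.

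## 3. Two lemmas

**Lemma 1.** *$\operatorname{SAF}(T)=0$ if and only if $\langle u,w_i\rangle=0$ for all $i$.*

*Proof.* Let $\gamma_j$ be the loop that starts at a point of $I_j$, crosses $R_j$ vertically, and returns to its starting point along $I$. Its homology class does not depend on the starting point, and $u(\gamma_j)=-t_j$.

Let $w\in H^1(X;\mathbb R)$. Since $I$ has a disc neighbourhood, we can represent $w$ by a smooth closed form $\eta$ vanishing near $I$. The integral of $\eta$ over every vertical segment crossing $R_j$ is then $w(\gamma_j)$. By Fubini's theorem,
$$\langle u,w\rangle=\sum_j\int_{R_j}dx\wedge\eta=\sum_j\ell_j\,w(\gamma_j).$$
The numbers $w_i(\gamma_j)$ and $\langle w_i,w_k\rangle$ are rational, so they pass through the wedge product over $\mathbb Q$. Using (1) twice, we get
$$\operatorname{SAF}(T)=\sum_j u(\gamma_j)\wedge\ell_j=\sum_i r_i\wedge\langle u,w_i\rangle=-2\sum_{i<k}\langle w_i,w_k\rangle\; r_i\wedge r_k. \tag{2}$$

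If all $\langle u,w_i\rangle$ vanish, then $\operatorname{SAF}(T)=0$ by (2). Conversely, suppose $\operatorname{SAF}(T)=0$. The elements $r_i\wedge r_k$ with $i<k$ are linearly independent over $\mathbb Q$, so all $\langle w_i,w_k\rangle$ vanish. By (1), so do all $\langle u,w_i\rangle$. ∎

Formula (2) also shows that $\operatorname{SAF}(T)$ does not depend on $I$.

**Lemma 2.** *If $w\in H^1(X;\mathbb R)$ and $Aw=\nu w$, then $w$ is a multiple of $v$.*

*Proof.* Let $\eta$ be the harmonic representative of $w$, and write $\eta=f\,dx+g\,dy$ on $X\setminus Z$. Its squared norm
$$\|\eta\|^2=\int_X\eta\wedge*\eta=\int (f^2+g^2)\,dx\,dy$$
is finite. Put $\psi=\phi^{-1}$. Since $\nu\psi^*w=w$, the closed form
$$\eta'=\nu\,\psi^*\eta=\frac{\nu}{\mu}\,(f\circ\psi)\,dx+(g\circ\psi)\,dy$$
has the same periods as $\eta$. A harmonic form minimizes the norm in its class (we check below that the points of $Z$ do not interfere), and $\psi$ preserves area. Therefore
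$$\int(f^2+g^2)\,dx\,dy=\|\eta\|^2\le\|\eta'\|^2=\int(\lambda^{-4}f^2+g^2)\,dx\,dy .$$
As $\lambda>1$, this forces $f=0$. The equations $d\eta=d{*\eta}=0$ now read $g_x=g_y=0$. So $g$ is constant on the connected set $X\setminus Z$, and $w=gv$.

Here is the check that $\|\eta\|\le\|\eta'\|$. On $X\setminus Z$ write $\eta'-\eta=dh$. Near a point of $Z$ we have $h=\nu\,G\circ\psi-F+\text{const}$, where $F$ and $G$ are local primitives of $\eta$. Hence $h$ is bounded. Apply Stokes' theorem to $h\,{*\eta}$ on the complement of small discs around $Z$, and let the discs shrink. The boundary terms tend to $0$, so $\int dh\wedge*\eta=0$. Thus $\|\eta'\|^2=\|\eta\|^2+\|dh\|^2$. ∎

## 4. Proof of the Theorem

Let $p$ and $P$ be the minimal polynomials over $\mathbb Q$ of $\lambda$ and of $\mu=\pm\lambda$, and let $d$ be their common degree. First,
$$p\text{ is reciprocal}\iff p(1/\lambda)=0\iff P(\nu)=0 .$$
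Indeed, if $p(1/\lambda)=0$, then $t^dp(1/t)$ vanishes at $\lambda$, so it is a constant multiple of $p(t)$. The constant is $1$ because $p(1)\neq0$. The other implications are immediate.

Since $A$ preserves the pairing, $\langle u,Aw\rangle=\mu^{-1}\langle Au,Aw\rangle=\nu\langle u,w\rangle$. Hence, for every real polynomial $S$ and every class $w$,
$$\langle u,S(A)w\rangle=S(\nu)\,\langle u,w\rangle. \tag{3}$$
Also $\sum_i r_i\,P(A)w_i=P(A)u=P(\mu)u=0$. The classes $P(A)w_i$ are rational and the $r_i$ are linearly independent over $\mathbb Q$, so
$$P(A)w_i=0\quad\text{for all } i. \tag{4}$$

**Case $P(\nu)\neq0$.** By (3) and (4), $P(\nu)\langle u,w_i\rangle=0$ for all $i$. Lemma 1 gives $\operatorname{SAF}(T)=0$.

**Case $P(\nu)=0$.** Write $P(t)=(t-\nu)Q(t)$ with $Q\in\mathbb R[t]$ of degree $d-1$. The nonzero rational class $w_1$ is annihilated by $P(A)$, and $P$ is irreducible. So the rational classes $w_1,Aw_1,\dots,A^{d-1}w_1$ are linearly independent over $\mathbb Q$, and therefore over $\mathbb R$. Thus $Q(A)w_1\ne0$.

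By (4), $(A-\nu)Q(A)w_1=0$. Lemma 2 then gives $Q(A)w_1=cv$ with $c\ne0$, and by (3),
$$Q(\nu)\,\langle u,w_1\rangle=c\,\langle u,v\rangle=c\operatorname{Area}(X)\neq0 .$$
Lemma 1 gives $\operatorname{SAF}(T)\ne0$. ∎

## 5. Remarks

**The unstable foliation.** Applying the Theorem to $\phi^{-1}$ and $-i\omega$ gives the same criterion for the unstable flow. So the two invariants vanish together.

**Orientation-reversing maps.** Suppose that $\phi$ has orientable foliations but reverses the orientation of $X$. Then $\nu=-1/\mu$ and $\langle Aa,Ab\rangle=-\langle a,b\rangle$, so (3) still holds. The two lemmas and the two cases of Section 4 are unchanged. In this setting the invariant therefore vanishes if and only if $-1/\lambda$ is not a root of the minimal polynomial of $\lambda$.
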